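\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\WD}{WD}
\DeclareMathOperator{\Nm}{N}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\rhobar}{\overline{\rho}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}

\begin{document}

\title[Asymptotic Fermat without Eichler--Shimura]{Asymptotic Fermat over Some Real Quadratic Fields without the Eichler--Shimura Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

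\begin{abstract}
Let $d>5$ be squarefree with $d\equiv 5 \pmod 8$. Freitas and Siksek
deduced the asymptotic Fermat's Last Theorem over $\Q(\sqrt d)$ from
the Eichler--Shimura conjecture. We prove it unconditionally when $d$
is a sum of two squares, and when $d$ is divisible by $5$, $17$ or
$41$. The conjectural elliptic curve is replaced by two Kummer classes
built from the $2$-adic representation of a Hilbert newform.
\end{abstract}
\maketitle

\section{Introduction}

Let $K$ be a totally real field. Isogeny classes of elliptic curves
over $K$ are expected to correspond to Hilbert newforms of parallel
weight $2$ with trivial character and rational eigenvalues. The
passage from curves to newforms was established for quadratic fields
by Freitas, Le Hung and Siksek \cite{FLS}, for cubic fields by
Derickx, Najman and Siksek \cite{DNS}, and for quartic fields not
containing $\sqrt5$ by Box \cite{Box}. The passage from newforms to
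curves is the \textbf{Eichler--Shimura conjecture}. Shimura curves
give the following cases of it; see \cite{Blasius}.

\begin{thm}\label{thm:ES}
Let $\ff$ be a Hilbert newform over $K$ of parallel weight $2$, with
trivial character and rational eigenvalues. Suppose that $[K:\Q]$ is
odd, or that $\ff$ is special or supercuspidal at some finite place.
Then there is an elliptic curve over $K$ with the same $L$-function
as $\ff$.
\end{thm}

Over cubic fields the correspondence is therefore complete. Over
quadratic fields it is not, and this affects its main Diophantine
application. We say that \textbf{asymptotic Fermat} holds over $K$ if,
for every sufficiently large prime $p$, each solution of
\begin{equation}\label{eqn:fermat}
a^p+b^p+c^p=0, \qquad a,b,c\in K,
\end{equation}
has $abc=0$. Freitas and Siksek \cite{FS} proved asymptotic Fermat for
a set of real quadratic fields of density $5/6$. The missing sixth
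consists of the fields in which $2$ is inert, and for these they
proved the following.

\begin{thm}[Freitas and Siksek]\label{thm:FS}
Let $d>5$ be squarefree with $d\equiv5\pmod 8$. If the
Eichler--Shimura conjecture holds over $\Q(\sqrt d)$, then so does
asymptotic Fermat.
\end{thm}

Individual small values of $d$ can be treated by computing the
relevant newforms, as in \cite{FSsmall}. We remove the hypothesis for
two infinite families.

\begin{thm}\label{thm:main}
Let $d>5$ be squarefree with $d\equiv5\pmod8$. Suppose that
\begin{enumerate}
\item[(i)] no prime divisor of $d$ is congruent to $3$ modulo $4$, or
\item[(ii)] $d$ is divisible by $5$, $17$ or $41$.
\end{enumerate}
Then asymptotic Fermat holds over $\Q(\sqrt d)$. In particular it
holds over $\Q(\sqrt q)$ for every prime $q>5$ with
$q\equiv5\pmod 8$.
\end{thm}

This is a partial result, narrower in scope than the modularity
theorems above. We do not prove the Eichler--Shimura conjecture, and
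we do not make Theorem~\ref{thm:FS} unconditional for every $d$.

The proof starts from the Frey curve argument of \cite{FS}, which
produces a newform. If this newform came from an elliptic curve, the
curve could be chosen to have a Legendre parameter $\lambda\in K$. We
show that the classes of $\lambda$ and $1-\lambda$ modulo eighth
powers can be defined without the curve. We then compare them with
elliptic curves over completions of $K$, which we can construct.

Several ideas are borrowed. Treating a Galois representation as
descent data on a modular curve follows Helm and Voloch \cite{HV}.
Serre--Tate theory was used to realise local representations by
elliptic curves by Volkov \cite{Volkov}. Unramified quadratic
extensions were applied to asymptotic Fermat by Freitas, Kraus and
Siksek \cite{FKS}.

\section{Frey curves and Hilbert newforms}\label{sec:frey}

Except in Theorem~\ref{thm:descent} and its proof, we take
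$K=\Q(\sqrt d)$ with $d>5$ squarefree and $d\equiv5\pmod8$. Then
$\fP=2\OO_K$ is prime, with residue field $\F_4$. We write $I_\fq$ for
an inertia group at a prime $\fq$, and $\chi$ for the $2$-adic
cyclotomic character.

Choose a prime ideal not dividing $2d$ in each ideal class. A solution
of \eqref{eqn:fermat} with $abc\neq0$ can be scaled so that $a,b,c$
generate one of these primes, say $\fm$. Its Frey curve is
\[
E \; : \; y^2=x(x-a^p)(x+b^p),
\]
with
\[
\Delta=2^4(abc)^{2p},\qquad j=2^8\frac{(c^{2p}-a^pb^p)^3}{(abc)^{2p}}.
\]
It is semistable away from $2\fm$. The following combination of
modularity, irreducibility and level lowering is proved in
\cite[Sections 2--4]{FS}.

\begin{prop}\label{prop:lower}
There is a finite set of Hilbert newforms over $K$, of parallel weight
$2$ and trivial character, with the following property. For $p$
sufficiently large, $\rhobar_{E,p}$ is irreducible and is isomorphic
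to $\rhobar_{\ff,\varpi}$, for some $\ff$ in this set and some prime
$\varpi\mid p$ of its Hecke field. The level of $\ff$ has no prime
divisors other than $\fP$ and $\fm$.
\end{prop}

We need the following facts about inertia.

\begin{lem}\label{lem:freyinertia}
Suppose that $p\ge5$ and $\fm\nmid p$.
\begin{enumerate}
\item[(a)] We have $\rhobar_{E,p}(I_\fm)\subseteq\{\pm1\}$.
\item[(b)] If $\fP\mid abc$, then $p$ divides $\#\rhobar_{E,p}(I_\fP)$.
\item[(c)] If $\fP\nmid abc$, then $E$ has potentially good reduction
at $\fP$, and $3$ divides $\#\rhobar_{E,p}(I_\fP)$.
\end{enumerate}
\end{lem}
\begin{proof}
Dividing $a,b,c$ by a uniformizer at $\fm$ replaces $E$ by a quadratic
twist. This twist is semistable at $\fm$, and the valuation of its
minimal discriminant is a multiple of $p$. This gives (a). In case (b),
\[
\ord_\fP(j)=8-2p\ord_\fP(abc)
\]
is negative and prime to $p$, so the claim follows from the theory of
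the Tate curve. In case (c), $j$ is integral and $\ord_\fP(\Delta)=4$.
Good reduction can therefore only be acquired over an extension whose
ramification index is divisible by $3$.
\end{proof}

\emph{We suppose from now on that asymptotic Fermat fails over $K$.}
By Proposition~\ref{prop:lower} there is an infinite set $\cP$ of
primes $p$, with Frey curves $E_p$, for which $\fm$ and $\ff$ do not
depend on $p$. We shall freely replace $\cP$ by an infinite subset.

For a finite place $\fq$, let $\WD_\fq(\ff)$ be the Weil--Deligne
representation attached to $\ff$ at $\fq$. We normalize this, and the
Galois representations of $\ff$, to match Tate modules. We use
local--global compatibility in the following form. Each $\ell$-adic
representation of $\ff$ gives rise at $\fq$ to $\WD_\fq(\ff)$, up to
Frobenius semisimplification. When $\fq\mid\ell$ it is potentially
semistable, with Hodge--Tate weights $0$ and $1$ at each embedding.
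For $\fq\nmid\ell$ see \cite{Carayol}, \cite{Taylor}, and for
$\fq\mid\ell$ see \cite{Skinner}.

\begin{lem}\label{lem:traces}
Let $\fq\nmid2\fm$. For all but finitely many $p\in\cP$, the curve
$E_p$ has good reduction at $\fq$ and $a_\fq(E_p)=a_\fq(\ff)$. Hence
$\ff$ has rational eigenvalues, and
\[
a_\fq(\ff)\equiv \Nm\fq+1\pmod4 .
\]
\end{lem}
\begin{proof}
Suppose that $\fq\nmid p$. If $E_p$ has good reduction at $\fq$, then
$a_\fq(\ff)\equiv a_\fq(E_p)$ modulo $\varpi$. Otherwise
$a_\fq(\ff)\equiv\pm(\Nm\fq+1)$ modulo $\varpi$. The right-hand sides
lie in a finite set, so these congruences are equalities for large
$p$. The second equality is impossible, because the local components
of a cusp form are infinite-dimensional. The congruence modulo $4$
holds because $E_p$ has full rational $2$-torsion.
\end{proof}

Complex conjugation has distinct rational eigenvalues, so the $2$-adic
representation of $\ff$ can be realised on a $\Q_2$-vector space $V$.
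Its determinant is $\chi$.

\begin{lem}\label{lem:lattice}
There is a $G_K$-stable lattice $T\subset V$ such that $G_K$ acts
trivially on $T/2T$. For every odd prime $\fq$, the group $I_\fq$ acts
on $T$ through $\{\pm1\}$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:traces} and the Chebotarev density theorem,
$\det(1-g)\equiv0\pmod4$ on $V$ for all $g\in G_K$. Under this
condition, a theorem of Katz \cite[Theorem 1]{Katz} gives stable
lattices $L'\subset L$ such that $L/L'$ has order $4$ and trivial
action. If $L'=2L$, take $T=L$. Otherwise write
$L=\langle e_1,e_2\rangle$ and $L'=\langle4e_1,e_2\rangle$. Every $g$
acts by
\[
ge_1=(1+4\alpha)e_1+\gamma e_2,\qquad ge_2=4\beta e_1+\delta e_2,
\]
with $\alpha,\beta,\gamma\in\Z_2$ and $\delta\in\Z_2^\times$. We may
therefore take $T=\langle2e_1,e_2\rangle$.

For the second statement only $\fq=\fm$ needs attention. If $\ff$ were
special at $\fm$, then Theorem~\ref{thm:ES} would give an elliptic
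curve with potentially multiplicative reduction there. Then $p$ would
divide $\#\rhobar_{\ff,p}(I_\fm)$ for all large $p$, contrary to
Lemma~\ref{lem:freyinertia}(a). So $\WD_\fm(\ff)$ has zero monodromy
operator, and inertia acts through a finite group. For large $p$, the
group generated by this one and $-1$ has order prime to $p$, and so
reduces injectively modulo $p$. Now apply
Lemma~\ref{lem:freyinertia}(a) again.
\end{proof}

We fix such a lattice $T$. By a \textbf{Legendre parameter} of an
elliptic curve with full rational $2$-torsion we mean an element
$\lambda$ of the ground field such that the curve is a quadratic twist
of $y^2=x(x-1)(x-\lambda)$. Thus
\begin{equation}\label{eqn:j}
j=2^8\,\frac{(\lambda^2-\lambda+1)^3}{\lambda^2(1-\lambda)^2}.
\end{equation}

\section{Newforms that come from elliptic curves}

We first dispose of the case in which Theorem~\ref{thm:ES} applies.
The argument is the one behind Theorem~\ref{thm:FS}.

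\begin{lem}\label{lem:ps}
The local component of $\ff$ at $\fP$ is a principal series
representation.
\end{lem}
\begin{proof}
Suppose not. Then Theorem~\ref{thm:ES} attaches an elliptic curve
$E'/K$ to $\ff$, and after an isogeny we have $T_2E'\cong T$. By
Lemma~\ref{lem:lattice}, $E'$ has full rational $2$-torsion and
potentially good reduction away from $\fP$. Let $\lambda$ be a
Legendre parameter. By \eqref{eqn:j}, both $\lambda$ and $1-\lambda$
are units away from $\fP$. Permuting the points of order $2$, we may
suppose that $1-\lambda\in\OO_K^\times$. Put
\[
k=\ord_\fP(\lambda)\ge0,\qquad A=\Nm(\lambda)=\pm4^k,\qquad
B=\Nm(1-\lambda)=\pm1.
\]
The characteristic polynomial of $\lambda$ has discriminant
$D=(1+A-B)^2-4A$. There are three cases.
\begin{itemize}
\item If $k=0$, then $D=-3$ or $D=5$.
\item If $k\ge1$ and $B=1$, then $D=4^{k+1}(4^{k-1}\mp1)$.
\item If $k\ge1$ and $B=-1$, then $D=4(4^{2k-1}+1)$.
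\end{itemize}
In each case $D$ is zero, or its squarefree part is one of
$-3,2,3,5$, or its squarefree part is $\pm1$ modulo $8$. The
squarefree part is therefore never $d$, and so $\lambda\in\Q$. Hence
$\lambda=2$ and $j(E')=1728$.

The discriminant of $E'$ is then a cube, so $K(E'[3])/K$ has $2$-power
degree. As $E'$ has potentially good reduction, the group
$\rhobar_{E',p}(I_\fP)$ is the same for all odd $p$, and is thus a
$2$-group. This contradicts parts (b) and (c) of
Lemma~\ref{lem:freyinertia}.
\end{proof}

\section{An overview of the proof of Theorem~\ref{thm:main}}

The following two theorems take the place of the Eichler--Shimura
conjecture. The first concerns arbitrary Galois representations.

\begin{thm}\label{thm:descent}
Let $K$ be a number field. Let $T$ be a free $\Z_2$-module of rank $2$
with a continuous action of $G_K$, which has determinant $\chi$ and is
trivial on $T/2T$. Then there are $u,v\in K^\times$ with the following
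properties.
\begin{enumerate}
\item[(a)] If $\fq$ is an odd prime and $I_\fq$ acts through
$\{\pm1\}$, then $\ord_\fq(u)$ and $\ord_\fq(v)$ are divisible by $8$.
\item[(b)] Let $F$ be a completion of $K$, and let $E'/F$ be an
elliptic curve with $T_2E'\cong T$ as $G_F$-modules. Then there are a
Legendre parameter $\lambda$ of $E'$ and an odd integer $r$ such that
\[
\lambda\in u^rF^{\times8},\qquad 1-\lambda\in v^rF^{\times8}.
\]
\end{enumerate}
\end{thm}

The integer $r$ may depend on $F$. It appears because the isomorphism
in (b) need not respect any choice of symplectic forms.

\begin{thm}\label{thm:two}
Let $T$ be the lattice of Lemma~\ref{lem:lattice}. There is an
elliptic curve $E'$ over $K_\fP$ with $T_2E'\cong T$ as
$G_{K_\fP}$-modules, all of whose Legendre parameters satisfy
\[
\ord_\fP(\lambda^2-\lambda+1)\ge2 .
\]
\end{thm}

We now deduce Theorem~\ref{thm:main} from these. Apply
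Theorem~\ref{thm:descent} to the lattice $T$ to obtain $u$ and $v$.
Their valuations at all odd primes are divisible by $8$.

Next apply part (b) to the curve of Theorem~\ref{thm:two}. For a
suitable primitive cube root of unity $\omega\in K_\fP$, the resulting
parameter satisfies
\[
-\lambda\equiv\omega\pmod4,\qquad -(1-\lambda)\equiv\omega^2\pmod4 .
\]
In particular $\lambda$ and $1-\lambda$ are units. So the ideals $(u)$
and $(v)$ are eighth powers, and $\Nm(u),\Nm(v)\in\pm\Q^{\times8}$.
The local norms of $\lambda$ and $1-\lambda$ are $1$ modulo $4$, and
$r$ is odd. The signs are therefore positive:
\begin{equation}\label{eqn:norm}
\Nm(u),\ \Nm(v)\in\Q^{\times8}.
\end{equation}
Moreover $\omega$ is a square, so $-\lambda$ and $-(1-\lambda)$ are
squares modulo $4$. Hence
\begin{equation}\label{eqn:unr}
K(\sqrt{-u},\sqrt{-v})/K \ \text{ is unramified at every finite place.}
\end{equation}

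Suppose that (i) holds. By genus theory, the field in \eqref{eqn:unr}
is contained in the genus field $\Q(\sqrt q: q\mid d)$, which is
totally real. Thus $u$ and $v$ are totally negative. Fix a real place.
Complex conjugation acts on $T$ with determinant $-1$ and trivially
modulo $2$, so $T$ is the direct sum of two eigenlines. The same is
true of the Tate module of $y^2=x^3-x$ over $\R$, and so the two are
isomorphic. Theorem~\ref{thm:descent}(b) now gives a real number
$\lambda$ with $\lambda<0$ and $1-\lambda<0$, which is absurd.

Suppose that (ii) holds. Let $q\in\{5,17,41\}$ divide $d$, and let
$\fq$ be the prime above it. By Lemma~\ref{lem:traces} there is an
elliptic curve over $\F_q$ with trace $a_\fq(\ff)$. Its Frobenius
eigenvalues are distinct since $q$ is not a square, so its rational
Tate module is isomorphic to $V|_{G_{K_\fq}}$. After a $2$-power
isogeny its Tate module is isomorphic to $T$. Lift this curve to one
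with good reduction over $K_\fq$, and apply
Theorem~\ref{thm:descent}(b).

We obtain units $\lambda$ and $1-\lambda$ of $K_\fq$ whose norms to
$\Q_q$ are eighth powers, by \eqref{eqn:norm}. Since $K_\fq/\Q_q$ is
ramified, the norm of a unit is congruent to its square modulo $\fq$.
So the reductions of $\lambda$ and $1-\lambda$ both lie in
$\pm\F_q^{\times4}$. For $q=5$, $17$, $41$ this set is respectively
\[
\{1,4\},\qquad \{1,4,13,16\},\qquad \{1,4,10,16,18,23,25,31,37,40\}.
\]
None of these sets contains two elements, equal or not, with sum $1$.
This contradiction proves Theorem~\ref{thm:main}.

It remains to prove Theorems~\ref{thm:descent} and~\ref{thm:two}.

\section{Proof of Theorem~\ref{thm:descent}}

\subsection{The monodromy of the Legendre family}
Let $Y=\mathbb{P}^1_K\setminus\{0,1,\infty\}$, with coordinate $t$,
and let $\mathcal{E}$ be the curve $y^2=x(x-1)(x-t)$ over $Y$. Embed
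$K(t)$ in the field of Puiseux series in $w$ over $\overline K$ by
sending $t$ to the modular function
\[
16w-128w^2+\cdots,\qquad w=e^{\pi i\tau}.
\]
This gives a base point for $\pi_1(Y)$. The action of $G_K$ on
coefficients gives a section $s_0:G_K\to\pi_1(Y)$.

Over $K((w))$, the curve $\mathcal E$ is a quadratic twist of the Tate
curve with parameter $w^2$. We use the basis of $T_2\mathcal E$ given
by roots of unity and roots of $w^2$. Let $\Gamma$ be the kernel of
$\GL_2(\Z_2)\to\GL_2(\F_2)$. Monodromy gives a homomorphism
\[
m:\pi_1(Y)\longrightarrow\Gamma/\{\pm1\},\qquad
m(s_0(\sigma))=\pm\diag(\chi(\sigma),1).
\]
The topological fundamental group of $Y$ is $\Gamma(2)/\{\pm1\}$. So
the geometric fundamental group maps onto
\[
\Pi^0=(\Gamma\cap\SL_2(\Z_2))/\{\pm1\},
\]
and $\pi_1(Y)$ maps onto
\[
\Pi=\{(\gamma,\sigma)\in\Gamma/\{\pm1\}\times G_K:\det\gamma=\chi(\sigma)\}
=\Pi^0\rtimes s_0(G_K).
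\]

\subsection{Two cocycles}
Let $\kappa_1,\kappa_2:\pi_1(Y)\to\mu_8$ be the Kummer cocycles of
\[
t^{1/8}=\sqrt2\,\frac{\eta(\tau/2)\,\eta(2\tau)^2}{\eta(\tau)^3},
\qquad
(1-t)^{1/8}=\frac{\eta(\tau/2)^2\,\eta(2\tau)}{\eta(\tau)^3}.
\]
The eta quotients have rational coefficients, so
\begin{equation}\label{eqn:cusp}
\kappa_1(s_0(\sigma))=\sigma(\sqrt2)/\sqrt2,\qquad
\kappa_2(s_0(\sigma))=1 .
\end{equation}
For $r\in\Z_2^\times$, let $c_r$ be the automorphism of $\Pi$ which
conjugates the first coordinate by $\diag(r,1)$ and fixes the second.

\begin{lem}\label{lem:kappa}
The cocycles $\kappa_i$ factor through $\Pi$, and
$\kappa_i\circ c_r=\kappa_i^{\,r}$.
\end{lem}
\begin{proof}
Eta quotients of weight $0$ are invariant under a congruence subgroup.
The characters of $\Gamma(2)$ defined by the $\kappa_i$ therefore
extend continuously to
\[
(\Gamma\cap\SL_2(\Z_2))\times\prod_{\ell\text{ odd}}\SL_2(\Z_\ell).
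\]
They are trivial on each odd factor, because its abelianization has
order $1$ or $3$. Hence the $\kappa_i$ are trivial on the kernel of
$\pi_1(Y)\to\Pi$. This proves the first statement.

Both sides of the asserted identity are cocycles, so it is enough to
check it on $s_0(G_K)$ and on $\Pi^0$. On $s_0(G_K)$ it follows from
\eqref{eqn:cusp}, since $c_r$ is the identity there and $r$ is odd.
On $\Pi^0$ the statement does not depend on $K$, so we may take
$K=\Q$. Choose $\sigma$ with $\chi(\sigma)=r$. For $g\in\Pi^0$, the
cocycle relation gives
\[
\kappa_i(c_r(g))=\kappa_i\bigl(s_0(\sigma)\,g\,s_0(\sigma)^{-1}\bigr)
=\sigma(\kappa_i(g))=\kappa_i(g)^r. \qedhere
\]
\end{proof}

\subsection{The classes $u$ and $v$}
A basis of $T$ gives a homomorphism $\rho:G_K\to\Gamma$, and hence a
section
\[
s:G_K\longrightarrow\Pi,\qquad s(\sigma)=(\pm\rho(\sigma),\sigma).
\]
Let $u$ and $v$ represent the classes of $\kappa_1\circ s$ and
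$\kappa_2\circ s$ in $H^1(K,\mu_8)=K^\times/K^{\times8}$.

In the situation of (a), the sections $s$ and $s_0$ agree on $I_\fq$.
By \eqref{eqn:cusp}, both cocycles are trivial on $I_\fq$. This proves
(a).

In the situation of (b), the chosen basis of $T$ gives a basis of
$T_2E'$, and so a level $2$ structure on $E'$. Now $Y$ is the coarse
moduli space for level $2$ structures, and the only automorphisms of a
curve with such a structure are $\pm1$. So there is $\lambda\in Y(F)$
such that $E'$ is a quadratic twist of $\mathcal E_\lambda$,
compatibly with level structures.

The point $\lambda$ gives a homomorphism $s_\lambda:G_F\to\Pi$ lying
over $G_F\to G_K$. The cocycles $\kappa_1\circ s_\lambda$ and
$\kappa_2\circ s_\lambda$ represent the Kummer classes of $\lambda$
and $1-\lambda$. Up to sign, the first coordinate of $s_\lambda$ is
the action of $G_F$ on $T_2E'$, in a basis congruent modulo $2$ to the
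chosen one. It therefore equals $\pm\delta\rho\delta^{-1}$ for some
$\delta\in\Gamma$. Write $\delta=\delta_0\diag(r,1)$ with
$\det\delta_0=1$. Then on $G_F$ we have
\[
s_\lambda=\delta_0\,(c_r\circ s)\,\delta_0^{-1}.
\]
Conjugation by $\delta_0\in\Pi^0$ changes the pulled-back cocycles by
coboundaries. So, by Lemma~\ref{lem:kappa}, the classes of $\lambda$
and $1-\lambda$ in $F^\times/F^{\times8}$ are $u^r$ and $v^r$. Only
the residue of $r$ modulo $8$ matters, and this proves (b). \qed

\section{Proof of Theorem~\ref{thm:two}}

We return to the notation of Section~\ref{sec:frey}, and write
$F=K_\fP$.

\subsection{The local type}
\begin{lem}\label{lem:type}
There is an elliptic curve $E_0/F$ with potentially good reduction
whose Weil--Deligne representation is $\WD_\fP(\ff)$. Inertia acts on
this representation through a cyclic group of order $3$ or $6$, by two
distinct characters.
\end{lem}
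\begin{proof}
By Lemma~\ref{lem:ps}, the monodromy operator of $\WD_\fP(\ff)$ is
zero, and inertia acts through a finite abelian group $\Phi$. For
large $p\in\cP$ this group has order prime to $p$, and is isomorphic
to $\rhobar_{E_p,p}(I_\fP)$. By Lemma~\ref{lem:freyinertia}, the curve
$E_p$ has potentially good reduction at $\fP$, and $3$ divides
$\#\Phi$. The action on $E_p[3]$ embeds $\Phi$ in $\SL_2(\F_3)$, so
$\Phi$ is cyclic of order $3$ or $6$. Its two characters are faithful
and mutually inverse, and hence distinct.

The field $F$ has only finitely many extensions of degree at most
$48$. So these curves $E_p$ all acquire good reduction over a single
finite Galois extension $L/F$. There are finitely many possibilities
for their Frobenius eigenvalues over $L$, and hence for their
semisimple Weil--Deligne representations over $F$. Shrinking $\cP$, we
may suppose that this representation is independent of $p$. Its traces
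are congruent to those of $\WD_\fP(\ff)$ modulo infinitely many
primes, and so are equal to them. Take $E_0$ to be any of the curves
$E_p/F$.
\end{proof}

\subsection{Construction of the curve}
Let $L/F$ be as in the proof of Lemma~\ref{lem:type}, and let $k$ be
its residue field. The reduction $\overline E_0/k$ carries a
semilinear action of $\Gal(L/F)$.

By local--global compatibility, $V$ is crystalline over $L$ with
Hodge--Tate weights $0$ and $1$. Every such representation is the
rational Tate module of a $2$-divisible group
\cite[Corollary 2.2.6]{Kisin}. After an isogeny we obtain a
$2$-divisible group $G/\OO_L$ with Tate module $T$. By Tate's full
faithfulness theorem, the action of $G_F$ on $T$ gives a semilinear
action of $\Gal(L/F)$ on $G$.

The Weil--Deligne representations of $V|_{G_F}$ and $V_2E_0$ are
isomorphic. Indeed, by Lemma~\ref{lem:type} they agree after Frobenius
semisimplification. They are already semisimple, since the unipotent
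part of Frobenius commutes with inertia, which acts by distinct
characters.

Over $\overline\Q_2$, the Weil--Deligne representation determines the
underlying $(\varphi,\Gal(L/F))$-module \cite[Proposition 4.1]{BS}.
The two modules are therefore isomorphic over $\overline\Q_2$. They
are then isomorphic over $\Q_2$, because the isomorphisms form a
Zariski open subset of a $\Q_2$-vector space of homomorphisms.
Dieudonn\'e theory now gives a $\Gal(L/F)$-equivariant isogeny
\[
\overline E_0[2^\infty]\longrightarrow G_k .
\]

Let $\overline E$ be the quotient of $\overline E_0$ by the kernel of
this isogeny. It inherits the semilinear action, and
$\overline E[2^\infty]\cong G_k$ equivariantly. By the Serre--Tate
theorem \cite[Theorem 1.2.1]{KatzST}, the pair $(\overline E,G)$
determines functorially a formal elliptic curve over $\OO_L$ with
$2$-divisible group $G$. This formal curve is algebraic, since its
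zero section is ample. By functoriality it carries a semilinear action
of $\Gal(L/F)$, so its generic fibre descends to an elliptic curve
$E'/F$. By construction
\[
T_2E'\cong T,\qquad T_3E'\cong T_3E_0
\]
as $G_F$-modules. In particular, inertia acts on $T_3E'$ through a
cyclic group of order $3$ or $6$.

\subsection{The Legendre parameter}
Normalize the valuation by $\ord(2)=1$. Over the maximal unramified
extension of $F$, replace $E'$ by a quadratic twist whose inertia
group has order $3$. This twist has full rational $2$-torsion, and has
good reduction over a field $F'$ with value group $\frac13\Z$. Take a
smooth Weierstrass model over the integers of $F'$, with the usual
coefficients $a_i$, $b_i$. Then
\[
c_4=a_1^4+8a_1^2a_2+16a_2^2-24a_1a_3-48a_4,\qquad \ord(j)=3\ord(c_4).
\]
The reduction has an automorphism of order $3$, so its $j$-invariant
is $0$. Hence $\ord(a_1)>0$. The discriminant then reduces to $a_3^4$,
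so $a_3$ is a unit.

Suppose that $\ord(a_1)=1/3$. The coefficients of the $2$-division
polynomial
\[
4x^3+b_2x^2+2b_4x+b_6
\]
have valuations $2$, $2/3$, $4/3$ and $0$. Its Newton polygon shows
that some point $(x,y)$ of order $2$ has $\ord(x)=-1/3$. Then
$\ord(y)=-1/2$, which is impossible as the point is defined over $F'$.

So either $\ord(a_1)=2/3$ and $\ord(j)=8$, or $\ord(a_1)\ge1$ and
$\ord(j)\ge12$.

Let $\lambda\in F$ be a Legendre parameter of $E'$. If $\lambda$ or
$1-\lambda$ were not a unit, then \eqref{eqn:j} would give
$\ord(j)\le6$. So both are units, and $\lambda$ reduces to an element
of $\F_4\setminus\F_2$. Therefore $n=\ord(\lambda^2-\lambda+1)$ is at
least $1$, and \eqref{eqn:j} gives $\ord(j)=8+3n>8$. It follows that
$8+3n\ge12$, and so $n\ge2$. This completes the proof of
Theorem~\ref{thm:two}, and with it the proof of
Theorem~\ref{thm:main}. \qed

\end{document}
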